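# Hall algebras of cyclic quivers and higher level Fock spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Xiao proved that the level one $q$-deformed Fock space is the basic representation of the double Ringel–Hall algebra $\mathcal D(n)$ of a cyclic quiver. We extend this to Fock spaces of every level and charge, with their integral forms and canonical bases. Each such space has a filtration whose layers are sums of highest weight modules $L(\Lambda)$. On every layer, Uglov's canonical basis is the image of the canonical basis of the Hall algebra, with explicit labels. Previously this was known for the submodule generated by the vacuum. We deduce a double centralizer theorem for $\mathcal D(n)$ and quantum affine $\mathfrak{sl}_\ell$ over any commutative ring and for any value of the parameter.

## 1. Introduction

The Hall algebra $\mathcal H$ of the cyclic quiver with $n$ vertices is, over $\mathbb Q(v)$, the product of half of $U_v(\widehat{\mathfrak{sl}}_n)$ with a central polynomial algebra [Sch]. Its double $\mathcal D(n)$ is quantum affine $\mathfrak{gl}_n$ [DDF]. Varagnolo and Vasserot [VV] made $\mathcal H$ act on the level one Fock space of [KMS]. Deng and Xiao [DX, Th. 7.3] extended the action to $\mathcal D(n)$ and identified the resulting module with $L(\Lambda_0)$. By [Sch], the canonical basis $\{b_{\mathfrak m}\}$ of $\mathcal H$, applied to the vacuum, gives the basis of Leclerc and Thibon [LT1].

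Fock spaces of level $\ell$ were introduced in [JMMO]. Uglov [U] constructed their canonical basis $\{G(A)\}$ and a quantum form of Frenkel's level-rank duality [Fr] over $\mathbb Q(v)$. Schiffmann [Sch] proved that the nonzero vectors $b_{\mathfrak m}|\emptyset\rangle$ belong to Uglov's basis. Song and Wang [SoW] recently categorified the module $L(\Lambda)$ which they span. For $\ell\geq2$, this module is a proper part of the Fock space. Hall algebra actions on tensor products of level one spaces are treated in [StW], and a related filtration at $v=1$, by supports of modules over Cherednik algebras, in [SV].

Here we describe the whole integral Fock space $\mathcal F$. Each basis label $A$ determines a multisegment $\mathfrak m(A^\uparrow)$ and a second label $A^\circ$. Theorem 6.3 shows that
$$b_{\mathfrak m(A^\uparrow)}\,G(A^\circ)\in G(A)+\sum_{|B^\circ|<|A^\circ|}\mathbb Z[v,v^{-1}]\,G(B).$$
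It gives a filtration of $\mathcal F$, compatible with Uglov's basis, such that
$$\operatorname{gr}\mathcal F\cong\bigoplus_{\mathbf r}L_{\mathcal Z}(\Lambda_{\mathbf r})\otimes\dot L_{\mathcal Z}(\mathbf r)^* .$$
The first factor is an integral highest weight $\mathcal D(n)$-module, and the second is the dual of such a module for quantum affine $\mathfrak{sl}_\ell$. Uglov's basis becomes the tensor product of the Hall canonical basis and the dual canonical basis. Schiffmann's theorem concerns the first layer. When $\ell=1$ there is only one layer, and we recover the theorem of Deng and Xiao.

Theorem 7.2 then shows that the two algebras are dense in each other's commutants after an arbitrary base change, including roots of unity and positive characteristic. This is an affine and quantum counterpart of the modular Howe duality of [AR]. To our knowledge, Theorems 6.3 and 7.2 are new. As a consequence, level one is the only positive level at which $L(\Lambda)$ stays simple under every specialization.

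Sections 2 and 3 collect what we need about $\mathcal D(n)$ and Uglov's spaces. Section 4 computes the action of the semisimple generators at all levels. Section 5 realizes $L(\Lambda)$ by cylindric multipartitions. The two main theorems are proved in Sections 6 and 7.

## 2. Double Ringel–Hall algebras and contravariant forms

This section fixes notation, following [DX, §§2–4], and compares norms in the Hall algebra with norms in its highest weight modules.

Let $n\geq2$, $I=\mathbb Z/n\mathbb Z$, $\mathcal Z=\mathbb Z[v,v^{-1}]$ and $q=v^{-1}$. Let $\mathcal A\subset\mathbb Q(v)$ be the ring of functions regular at $q=0$. Nilpotent representations $M(\mathfrak m)$ of the quiver with arrows $i\to i+1$ are indexed by multisegments $\mathfrak m$. The segment $[i,l)$ stands for the indecomposable with top $S_i$ and length $l$. We write $\leq$ for the degeneration order, and put $\delta=(1,\dots,1)$ and $\langle\alpha,\beta\rangle=\sum_i\alpha_i(\beta_i-\beta_{i+1})$.

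By [DX, §4], the algebra $\mathcal D(n)$ has the following presentation. The generators $E_i,F_i,K_i^{\pm1}$ satisfy the relations of $U'_v(\widehat{\mathfrak{sl}}_n)$. Further generators $z_t^\pm$ $(t\geq1)$ commute with these, and
$$[z_t^\pm,z_u^\pm]=0,\qquad [z_t^+,z_u^-]=\delta_{tu}\,t\kappa_t\,(K_{t\delta}-K_{-t\delta}),\qquad \kappa_t=\frac{v^{2tn}-1}{(v^t-v^{-t})^2}.\tag{2.1}$$
Its negative part is $\mathcal D(n)^-=U^-\otimes\mathbb Q(v)[z_1^-,z_2^-,\dots]$, where $U^-$ is generated by the $F_i$.

We regard $\mathcal H$ as the $\mathcal Z$-subalgebra of $\mathcal D(n)^-$ with basis
$$\tilde u_{\mathfrak m}=v^{\dim\operatorname{End}M(\mathfrak m)-\dim M(\mathfrak m)}u_{\mathfrak m}^-.$$
Write $\tilde u_\alpha$ for the element attached to the semisimple module of dimension vector $\alpha$. Thus $F_i=\tilde u_{\varepsilon_i}$. The coproduct satisfies
$$\Delta(z_t^-)=z_t^-\otimes1+K_{-t\delta}\otimes z_t^-,\qquad
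\Delta(\tilde u_\alpha)=\sum_{\beta+\gamma=\alpha}v^{\langle\gamma,\beta\rangle}\tilde u_\beta K_{-\gamma}\otimes\tilde u_\gamma.\tag{2.2}$$

Let $\alpha_1,\dots,\alpha_k$ be the dimension vectors of the radical layers of $M(\mathfrak m)$, starting from the top. Every module with a filtration by semisimple quotients of these dimension vectors, in this order, is $\leq M(\mathfrak m)$. Moreover,
$$X_{\mathfrak m}:=\tilde u_{\alpha_k}\cdots\tilde u_{\alpha_1}\in\tilde u_{\mathfrak m}+\sum_{\mathfrak p<\mathfrak m}\mathcal Z\tilde u_{\mathfrak p};\tag{2.3}$$
see [DDX, §9] and [DX, proof of Prop. 3.4]. In particular, the $\tilde u_\alpha$ generate $\mathcal H$.

The bar involution of $\mathcal H$ sends $v$ to $v^{-1}$ and fixes each $\tilde u_\alpha$. The canonical basis consists of the bar-invariant elements $b_{\mathfrak m}\in\tilde u_{\mathfrak m}+\sum_{\mathfrak p<\mathfrak m}q\mathbb Z[q]\tilde u_{\mathfrak p}$.

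The $z_t^-$ are also bar-invariant. Indeed, by [Sch, Props. 2.1, 2.2 and §3.1], the algebra they generate is bar-stable and acts faithfully on the level one Fock space. That action is compatible with the bar involutions, and each $z_t^-$ acts by an operator commuting with the involution of the Fock space.

Green's form [Gr] on $\mathcal D(n)^-$ is
$$(\tilde u_{\mathfrak m},\tilde u_{\mathfrak p})=\delta_{\mathfrak m\mathfrak p}\,v^{2\dim\operatorname{End}M(\mathfrak m)}/a_{\mathfrak m}(v^2),$$
where $a_{\mathfrak m}$ counts automorphisms. It makes multiplication adjoint to the twisted coproduct, and it restricts to Lusztig's form on $U^-$. One has $(z_t^-,z_t^-)=t\kappa_t$ by [DX, §4]. The formula for the form gives $(b_{\mathfrak m},b_{\mathfrak p})\in\delta_{\mathfrak m\mathfrak p}+q\mathcal A$.

The presentation shows that there is an anti-involution $\rho$ of $\mathcal D(n)$ with
$$\rho(K_i)=K_i,\qquad\rho(F_i)=vK_i^{-1}E_i,\qquad\rho(z_t^-)=K_{-t\delta}z_t^+.$$
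If $x^\pm$ are the two copies of a Hall algebra element of degree $\alpha$, then $\rho(x^-)=v^{\langle\alpha,\alpha\rangle}K_{-\alpha}x^+$. This holds because both sides reverse products and agree on generators.

Let $\Lambda$ be dominant of level $\ell\geq1$. The simple highest weight module $L(\Lambda)$, with highest vector $\eta$, has a $\rho$-contravariant form with $(\eta,\eta)=1$. By [DX, Cor. 4.5], $U^-\eta$ is the simple $U'_v(\widehat{\mathfrak{sl}}_n)$-module of highest weight $\Lambda$. Put $L_{\mathcal Z}(\Lambda)=\mathcal H\eta$.

The next lemma is a variant of the comparison of lattices in [Sch, §3].

**Lemma 2.1.** *Let $x\in\mathcal D(n)^-$ satisfy $(x,x)\in\mathcal A$. Then $(x\eta,x\eta)\in\mathcal A$, and its value at $q=0$ is at most that of $(x,x)$.*

*Proof.* For a partition $\mu$ with $m_t$ parts equal to $t$, put
$$y_\mu=q^{(n-1)|\mu|}\prod_kz^-_{\mu_k},\qquad \zeta_\mu=\prod_tt^{m_t}m_t!.$$
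The element $z_t^-$ is central in $\mathcal D(n)^-$ and primitive, and its degree lies in the radical of the symmetric Euler form. So the adjoint of multiplication by $z_t^-$ is the derivation $t\kappa_t\,\partial/\partial z_t^-$. For $b,b'\in U^-$, this gives
$$(by_\mu,b'y_\nu)=\delta_{\mu\nu}\,(b,b')\,\zeta_\mu\prod_k\frac{1-q^{2n\mu_k}}{(1-q^{2\mu_k})^2}.$$
By (2.1), the same formula computes $(by_\mu\eta,b'y_\nu\eta)$, with $(b\eta,b'\eta)$ in place of $(b,b')$ and an extra factor $\prod_k(1-q^{2\ell\mu_k})$.

Let $b$ run through the canonical basis of $U^-$. This basis and the set of nonzero vectors $b\eta$ are both orthonormal modulo $q$ [Lu, 14.2.3, 14.4.11, 19.3.3]. Write $x=\sum c_{b,\mu}by_\mu$. Since $\zeta_\mu>0$, a pole of highest order among the $c_{b,\mu}$ would give a pole of $(x,x)$. Thus all $c_{b,\mu}$ lie in $\mathcal A$. The two values at $q=0$ are $\sum c_{b,\mu}(0)^2\zeta_\mu$ and the part of this sum where $b\eta\ne0$. ∎

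## 3. Higher level Fock spaces I: level-rank duality

We now recall Uglov's results, using a periodic abacus in which rank and level appear symmetrically.

Fix $\ell\geq1$. A *configuration* is a set $A\subset\mathbb Z^2$ of *beads* such that:

- $A$ is invariant under translation by $(n,-\ell)$;
- in each row $j$, one has $(x,j)\in A$ for $x\ll0$ and $(x,j)\notin A$ for $x\gg0$.

A bead is always moved together with its translates, and each such orbit is counted once. We write $\chi_A$ for the characteristic function of $A$.

Row $j$ has the form $\{s_j-k+1+\lambda_k^{(j)}\mid k\geq1\}$ for a unique integer $s_j$ and partition $\lambda^{(j)}$. Here $s_{j+\ell}=s_j-n$ and $\lambda^{(j+\ell)}=\lambda^{(j)}$. So $A$ amounts to a multipartition $(\lambda^{(1)},\dots,\lambda^{(\ell)})$ with a *charge* $\mathbf s=(s_1,\dots,s_\ell)$. Its *size* is $|A|=\sum_{j=1}^\ell|\lambda^{(j)}|$.

The *vacuum* of charge $\mathbf s$ is $\emptyset_{\mathbf s}=\{(x,j)\mid x\leq s_j\}$. We label each bead of $A$ by its position $(x,j)$ in the vacuum, and write $\lambda(x,j)=\lambda^{(j)}_{s_j-x+1}$ for its displacement.

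Fix the total charge $s_1+\dots+s_\ell$. Let $\mathcal F=\bigoplus_{\mathbf s}\mathcal F_{\mathbf s}$ be the free $\mathcal Z$-module on the vectors $|A\rangle$ with this total charge. Put $\mathbf F=\mathbb Q(v)\otimes\mathcal F$, and let $\mathcal L$ be the $\mathcal A$-span of the $|A\rangle$. We make this basis orthonormal and denote adjoints by $*$.

Suppose that $A'$ arises from $A$ by moving a bead from $(x,j)$ to $(x+1,j)$, and let $i=x\bmod n$. Put
$$a^{>}=\sum_{j'>j}\big(\chi_A(x,j')-\chi_A(x+1,j')\big),$$
and define $a^<$ by summing over $j'<j$. The nonzero matrix entries of $f_i$ and $e_i$ are
$$(f_i|A\rangle,|A'\rangle)=q^{a^>},\qquad(e_i|A'\rangle,|A\rangle)=q^{-a^<}.$$
Also $t_i|A\rangle=q^{h_i(A)}|A\rangle$, where $h_i(A)=\sum_j(\chi_A(i,j)-\chi_A(i+1,j))$. We call $(h_i(A))_{i\in I}$ the *weight* of $A$. The vacuum has weight $\Lambda_{\mathbf s}=\sum_{j=1}^\ell\Lambda_{s_j}$.

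For $\ell\geq2$, define $\dot f_j,\dot e_j,\dot t_j$ $(j\in\mathbb Z/\ell\mathbb Z)$ by the same formulas, with the coordinates interchanged and $q$ replaced by $p=-q^{-1}$. For $\ell=1$ there are no dotted operators. Thus $\dot f_j$ moves a bead from row $j$ to row $j+1$, and $\dot t_j=p^{s_j-s_{j+1}}$ on $\mathcal F_{\mathbf s}$. Such a move has the effect
$$s_j\mapsto s_j-1,\qquad s_{j+1}\mapsto s_{j+1}+1,\qquad |A|\mapsto|A|+s_j-s_{j+1}-1.\tag{3.1}$$
Since $h_i(A)=a^>+a^<+1$, we have
$$f_i^*=q^{-1}t_ie_i,\qquad \dot F_j:=\dot e_j^*=p\dot f_j\dot t_j^{-1},\qquad\dot E_j:=\dot f_j^*=p^{-1}\dot t_j\dot e_j.\tag{3.2}$$

**Theorem 3.1** ([U, Th. 2.1, §4 and Prop. 5.3]).

(a) *These operators define commuting integrable actions of $U'_q(\widehat{\mathfrak{sl}}_n)$ and $U'_p(\widehat{\mathfrak{sl}}_\ell)$ on $\mathbf F$.*

(b) *There are operators $B_m$ $(m\in\mathbb Z\setminus\{0\})$ which commute with both actions and change the size by $-mn$. They satisfy*
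$$[B_t,B_m]=\delta_{t,-m}\,t\,\frac{1-q^{-2tn}}{1-q^{-2t}}\cdot\frac{1-q^{2t\ell}}{1-q^{2t}}\quad(t>0),$$
*and those with $m<0$ commute with each other. If $s_j-s_{j+1}\geq|A|+n|m|$ for $1\leq j<\ell$, then*
$$B_m|A\rangle=\sum_{j=1}^\ell q^{(j-1)|m|}B_m[j]\,|A\rangle,$$
*where $B_m[j]$ is the level one operator acting on row $j$.*

(c) *There is a semilinear involution $\psi$ of $\mathcal F$ which preserves charge, size and weight, fixes the vacua, and commutes with $f_i$, $\dot f_j$ and $B_{-t}$ for $t>0$. There is a unique $\mathcal Z$-basis of $\psi$-invariant vectors $G(A)\in|A\rangle+q\mathcal L$. Each $G(A)$ has the charge, size and weight of $A$.*

Taking adjoints shows that $\dot E_j,\dot F_j,\dot t_j$ also satisfy the relations of $U'_p(\widehat{\mathfrak{sl}}_\ell)$. We denote the algebra they generate by $\dot U$. By (3.2), it commutes with $e_i,f_i,t_i$ and $B_m$.

Call $A$ *cylindric* if, for all $j\in\mathbb Z$,
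$$s_j\geq s_{j+1}\qquad\text{and}\qquad\lambda(x,j)\leq\lambda(x,j+1)\quad\text{for }x\leq s_{j+1}.$$
Equivalently, $\emptyset_{\mathbf s}$ is an order ideal of $\mathbb Z^2$ and $\lambda$ is order preserving on it. The charge of a cylindric configuration lies in the set $\mathcal R$ of charges with $r_1\geq\dots\geq r_\ell\geq r_1-n$.

The following lemma is due to Gerber [Ge]. We include a proof in our conventions.

**Lemma 3.2.** *The lattice $\mathcal L$ and the vectors $|A\rangle$ form a crystal basis of the $\dot U$-module $\mathbf F$ at $q=0$. Its highest weight vertices are the cylindric configurations.*

*Proof.* Fix $j$. Mark a column by $+$ if it has a bead in row $j$ but not in row $j+1$, and by $-$ in the opposite case. This gives a finite word, and $\dot E_j,\dot F_j$ only change its signs. The operator $\dot F_j$ turns a $+$ into a $-$ with coefficient $(-q)^c$, where $c$ is the number of plus signs minus the number of minus signs to its left. The coefficient of $\dot E_j$ is $(-q)^{-c'}$, where $c'$ is the corresponding count to the right.

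We therefore have a direct sum of tensor powers of the two-dimensional module, with Kashiwara's coproduct and parameter $-q$. In particular, the divided powers preserve $\mathcal F$. The tensor product theorem [Ka] gives the crystal basis. It also shows that $\tilde E_jA=0$ exactly when every initial segment of the word has at least as many plus signs as minus signs. This says that, for each $x\leq s_{j+1}$, the bead labelled $(x,j)$ exists and lies weakly to the left of the bead labelled $(x,j+1)$. ∎

By [Ka], each component of this crystal is a highest weight crystal. Let $A^\uparrow$ be the highest vertex in the component of $A$, and let $\mathbf r=\mathbf r(A)\in\mathcal R$ be its charge. The components of $A^\uparrow$ and $\emptyset_{\mathbf r}$ have the same highest weight, so they are isomorphic. Let $A^\circ$ be the image of $A$ under this isomorphism. Explicitly,
$$A=\tilde F_{j_1}\cdots\tilde F_{j_k}A^\uparrow\quad\Longrightarrow\quad A^\circ=\tilde F_{j_1}\cdots\tilde F_{j_k}\emptyset_{\mathbf r}.$$

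Call $A$ *primitive* if $A=A^\circ$. The map $A\mapsto(A^\uparrow,A^\circ)$ is a bijection onto the pairs $(C,S)$ with $S$ primitive and $C$ cylindric of charge $\mathbf r(S)$. Compare the bicrystal correspondences of [GL]. By (3.1), $A$ and $A^\circ$ have the same charge, and $|A|=|A^\uparrow|+|A^\circ|$.

## 4. Higher level Fock spaces II: the $\mathcal D(n)$-module

In this section we compute the action of the $\tilde u_\alpha$ and deduce its compatibility with the integral form.

Comparing (2.1) with Theorem 3.1, we see that
$$E_i=e_i,\qquad F_i=f_i,\qquad K_i=t_i^{-1},\qquad z_t^-=B_{-t},\qquad z_t^+=v^{t\ell}B_t$$
defines an action of $\mathcal D(n)$ on $\mathbf F$. It commutes with $\dot U$, and $K_\delta$ acts by $v^\ell$. We reduce identities for this action to widely separated charges, using the Weyl group as in [Y].

**Lemma 4.1.** *Let $T$ be an operator on $\mathbf F$ commuting with $\dot U$. Suppose that $T|A\rangle=0$ whenever the gaps $s_j-s_{j+1}$ $(1\leq j<\ell)$ are sufficiently large in terms of $|A|$. Then $T=0$.*

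*Proof.* Put $h=s_j-s_{j+1}$, where $j\in\mathbb Z$. By integrability, $\dot f_j^{\,h}$ (or $\dot e_j^{-h}$ if $h<0$) maps $\mathbf F_{\mathbf s}$ bijectively onto $\mathbf F_{\mathbf s'}$. Here $\mathbf s'$ arises by interchanging $s_j$ and $s_{j+1}$ periodically. This map preserves size, by (3.1), and commutes with $T$.

Successive interchanges lead from $\mathbf s$ to $\mathbf s+n\gamma$ for every $\gamma\in\mathbb Z^\ell$ with sum zero. Among these charges are some with arbitrarily large gaps. ∎

Call a periodic subset $P\subset A$ *movable* if its beads can all be moved one step to the right at the same time, without meeting $A\setminus P$. Denote the result by $A_P$. The *type* of $P$ is the vector counting its orbits by the residue of their column modulo $n$. For $P$ with finitely many orbits, put
$$N(A,P)=\sum_{(x,j)\in P}\ \sum_{j'>j}\big(\chi_{A\setminus P}(x,j')-\chi_{A\setminus P}(x+1,j')\big),\tag{4.1}$$
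where the outer sum runs over orbits.

**Proposition 4.2.** *For every $\alpha\in\mathbb NI$,*
$$\tilde u_\alpha|A\rangle=\sum_{P\text{ movable of type }\alpha}q^{N(A,P)}|A_P\rangle.$$

*Proof.* For $\ell=1$ this is [DX, Lem. 6.2 and Prop. 6.4], which builds on [VV]. In general, let $U_\alpha$ be the operator defined by the right side. We apply Lemma 4.1 to $\tilde u_\alpha-U_\alpha$.

*Step 1: $U_\alpha$ commutes with $\dot e_j$ and $\dot f_j$.* The definitions are invariant under translating the rows, so we may assume $1\leq j<\ell$. Represent configurations in the strip formed by rows $1,\dots,\ell$.

Let $\phi_x$ move one bead of the strip from column $x$ to column $x+1$, with coefficient $q^{a^>}$ computed within the strip. On any finite set of configurations, $\phi_x$ agrees with $f_x$ taken for a sufficiently large $n$. The operators $\dot e_j,\dot f_j$ do not depend on $n$. Hence they commute with $\phi_x$, by Theorem 3.1(a).

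Suppose $\phi_x^d$ moves a given set of $d$ beads. Each pair of them contributes $q$ or $q^{-1}$, according to which moves first, and summing over all orders gives $[d]!$. So $\phi_x^{(d)}$ moves $d$ beads, with the exponent (4.1) restricted to the strip.

Let $a_x$ be the number of beads in column $x$ of the strip. The part of $U_\alpha$ which moves $d_x$ beads from each column $x$ is therefore
$$q^c\,\big(\cdots\phi_x^{(d_x)}\phi_{x+1}^{(d_{x+1})}\cdots\big),$$
where the rows $j'>\ell$ in (4.1) contribute
$$c=\sum_xd_x\sum_{k\geq1}\big(a_{x+kn}-d_{x+kn}-a_{x+kn+1}+d_{x+kn+1}\big).$$
The numbers $a_x$ are unchanged by $\dot e_j$ and $\dot f_j$. This proves the commutation.

*Step 2: separated charges.* Assume that the gaps are large compared with $|A|+|\alpha|$. Let $\alpha^{(j)}$ be the type of the part of $P$ in row $j$. Split (4.1) according to the row $j$ of the moving bead and the class $c$ of $j'$ modulo $\ell$, with $1\leq j,c\leq\ell$.

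The terms with $c=j$ give the level one exponent for row $j$. The terms with $c>j$ vanish, because row $c$ has no beads so far to the right.

If $c<j$, then row $c$ is full and stationary near the moving bead and to its left. We may then extend the inner sum over all positions of row $c$ congruent to $x$. The total contribution of the pair $(j,c)$ is
$$\sum_i\alpha_i^{(j)}h_i^{(c)}-\langle\alpha^{(j)},\alpha^{(c)}\rangle,$$
where $h^{(c)}$ is the level one weight of row $c$ of $A$.

These are exactly the exponents obtained by iterating (2.2). Thus $U_\alpha|A\rangle$ is the result of applying $\tilde u_\alpha$ in the tensor product of the $\ell$ level one spaces. In particular, $F_i=U_{\varepsilon_i}$ acts as in that tensor product on vectors of bounded size. So does $z_t^-$, by Theorem 3.1(b) and (2.2). These elements generate $\mathcal D(n)^-$, and therefore $\tilde u_\alpha|A\rangle=U_\alpha|A\rangle$. ∎

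**Corollary 4.3.**

(1) *The form on $\mathbf F$ is $\rho$-contravariant.*

(2) *The lattice $\mathcal F$ is stable under $\mathcal H$ and under its positive counterpart. For $x\in\mathcal H$ and $w\in\mathcal F$, one has $\psi(xw)=\bar x\,\psi(w)$.*

(3) *A nonzero vector of given size and weight $\Lambda$, killed by all $E_i$ and $z_t^+$, generates a copy of $L(\Lambda)$.*

*Proof.* (1) In view of (3.2), it suffices to show $B_{-t}^*=B_t$. This is known at level one [LT2, §7]. In general, the difference commutes with $\dot U$ and vanishes for separated charges by Theorem 3.1(b). Lemma 4.1 applies.

(2) Stability follows from Proposition 4.2, (2.3) and part (1). The last assertion holds because the generators $F_i,z_t^-$ are bar-invariant and commute with $\psi$.

(3) The maximal proper graded submodule of the module so generated is orthogonal to that module. It is zero, since a sum of squares in $\mathbb Q(v)$ vanishes only trivially. ∎

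## 5. Highest weight modules and cylindric multipartitions

We next determine the vectors $b_{\mathfrak m}|\emptyset_{\mathbf r}\rangle$ for $\mathbf r\in\mathcal R$. That the nonzero ones lie in Uglov's basis is Schiffmann's theorem. We also need their labels, which for aperiodic multisegments appear in [AJL].

Attach to $A$ the multisegment
$$\mathfrak m(A)=\sum\,[x,\lambda(x,j)),$$
summed over the orbits of beads with nonzero displacement. The composition factors of a segment correspond to the successive steps made by its bead.

**Lemma 5.1.** *If $A$ has charge $\mathbf s$, the coefficient of $|A\rangle$ in $b_{\mathfrak m(A)}|\emptyset_{\mathbf s}\rangle$ is a power of $q$. It equals $1$ if $A$ is cylindric.*

*Proof.* Let $X_{\mathfrak p}=\tilde u_{\alpha_k}\cdots\tilde u_{\alpha_1}$ be as in (2.3). By Proposition 4.2, a contribution of $|A\rangle$ to $X_{\mathfrak p}|\emptyset_{\mathbf s}\rangle$ consists of $k$ rounds, in each of which a bead makes at most one step. The steps remaining after round $c$ span a submodule of $M(\mathfrak m(A))$. These submodules form a filtration with semisimple quotients of dimension vectors $\alpha_1,\dots,\alpha_k$. Hence $\mathfrak m(A)\leq\mathfrak p$.

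Now $b_{\mathfrak m(A)}-X_{\mathfrak m(A)}$ is a combination of the $X_{\mathfrak p}$ with $\mathfrak p<\mathfrak m(A)$. So it suffices to consider $\mathfrak p=\mathfrak m(A)$.

In that case the first $c$ rounds contain $\sum\min(c,\lambda(x,j))$ steps. This forces each bead to move exactly in rounds $1,\dots,\lambda(x,j)$. That schedule is allowed, because $\lambda(x,j)$ is weakly increasing in $x$. It gives a single power of $q$.

Let $A$ be cylindric, and let the bead labelled $(x,j)$ move in round $c$. It starts that round in column $x+c-1$. A stationary bead labelled $(x',j')$ has $\lambda(x',j')\leq c-1$. If it contributed to (4.1), we would have $j'>j$ and $x'+\lambda(x',j')\geq x+c-1$, hence $x'\geq x$. Cylindricity would then give $\lambda(x',j')\geq\lambda(x,j)\geq c$, which is impossible. Thus every exponent is zero. ∎

**Theorem 5.2.** *For $\mathbf r\in\mathcal R$, the map $\eta\mapsto|\emptyset_{\mathbf r}\rangle$ is an isomorphism from $L(\Lambda_{\mathbf r})$ onto $\mathbf F_{\mathbf r}\cap\bigcap_j\ker\dot E_j$. Moreover,*
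$$b_{\mathfrak m}|\emptyset_{\mathbf r}\rangle=\begin{cases}G(C)&\text{if }\mathfrak m=\mathfrak m(C)\text{ for a cylindric }C\text{ of charge }\mathbf r,\\0&\text{otherwise.}\end{cases}$$

*Proof.* By Corollary 4.3, the vacuum generates $L(\Lambda_{\mathbf r})$, and $b_{\mathfrak m}|\emptyset_{\mathbf r}\rangle=\sum c_AG(A)$ with bar-invariant $c_A\in\mathcal Z$. The $G(A)$ are orthonormal modulo $q$. So Lemma 2.1 gives $c_A\in\mathcal A$ and $\sum c_A(0)^2\leq1$.

A bar-invariant element of $\mathcal Z\cap\mathcal A$ is an integer. Thus $b_{\mathfrak m}|\emptyset_{\mathbf r}\rangle$ is zero or of the form $\pm G(A)$. For cylindric $C$, Lemma 5.1 now gives $b_{\mathfrak m(C)}|\emptyset_{\mathbf r}\rangle=G(C)$.

The vacuum is killed by every $\dot E_j$, and hence so is the module it generates. By Lemma 3.2, the dimension of the common kernel in each charge and size is the number of cylindric configurations. The $G(C)$ are therefore a basis of both the module and the kernel.

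Finally, suppose $b_{\mathfrak m}|\emptyset_{\mathbf r}\rangle=\epsilon G(C)$ with $\epsilon=\pm1$ and $\mathfrak m\neq\mathfrak m(C)$. At $q=0$, the element $\epsilon b_{\mathfrak m}+b_{\mathfrak m(C)}$ has squared norm $2$, while its image has squared norm $4$. This contradicts Lemma 2.1. ∎

Every dominant weight of positive level equals $\Lambda_{\mathbf r}$ for suitable $\ell$ and $\mathbf r$. The theorem identifies $L_{\mathcal Z}(\Lambda_{\mathbf r})$ with $L(\Lambda_{\mathbf r})\cap\mathcal F$. In particular, this lattice is stable under both halves of the integral Hall algebra.

## 6. The canonical basis of the Fock space

In this section we pass from the vacuum submodules to all of $\mathcal F$.

For $\mathbf r\in\mathcal R$, the simple module $\dot U|\emptyset_{\mathbf r}\rangle$ has a canonical basis [Ka]. It is indexed by the primitive $S$ with $\mathbf r(S)=\mathbf r$. Write its elements as $w_S=\dot b_S|\emptyset_{\mathbf r}\rangle$, where $\dot b_S$ is a bar-invariant element of the $\mathcal Z$-algebra generated by the $\dot F_j^{(a)}$. Let $\dot L_{\mathcal Z}(\mathbf r)\subset\mathcal F$ be their $\mathcal Z$-span.

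Each $w_S$ is a highest weight vector for $\mathcal D(n)$ of weight $\Lambda_{\mathbf r(S)}$. For arbitrary $A$, put
$$w_A=b_{\mathfrak m(A^\uparrow)}\,w_{A^\circ}.$$

**Lemma 6.1.** *One has $w_A\in|A\rangle+q\mathcal L$. If $S$ is primitive, then $b_{\mathfrak m}w_S=0$ unless $\mathfrak m=\mathfrak m(A^\uparrow)$ for some $A$ with $A^\circ=S$.*

*Proof.* The second assertion follows from Theorem 5.2, since $b_{\mathfrak m}w_S=\dot b_Sb_{\mathfrak m}|\emptyset_{\mathbf r(S)}\rangle$.

For the first, put $\mathbf r=\mathbf r(A)$, and let $\mathcal L'$ be the crystal lattice generated by $|\emptyset_{\mathbf r}\rangle$. The operator $b_{\mathfrak m(A^\uparrow)}$ commutes with the Kashiwara operators of $\dot U$ and sends $|\emptyset_{\mathbf r}\rangle$ to $G(A^\uparrow)\in\mathcal L$. So it maps $\mathcal L'$ into $\mathcal L$.

Write $A=\tilde F_{j_1}\cdots\tilde F_{j_k}A^\uparrow$. Then $w_{A^\circ}\in\tilde F_{j_1}\cdots\tilde F_{j_k}|\emptyset_{\mathbf r}\rangle+q\mathcal L'$. It follows that
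$$w_A\equiv\tilde F_{j_1}\cdots\tilde F_{j_k}G(A^\uparrow)\equiv|A\rangle\pmod{q\mathcal L}.\qquad∎$$

The $w_A$ thus form an $\mathcal A$-basis of $\mathcal L$. In particular,
$$\mathbf F=\bigoplus_{S\text{ primitive}}\mathcal D(n)w_S,\qquad\mathcal D(n)w_S\cong L(\Lambda_{\mathbf r(S)}),\tag{6.1}$$
which is Uglov's decomposition over $\mathbb Q(v)$.

**Lemma 6.2.** *The involution $\psi$ commutes with each $\dot e_j$. Moreover, $(G(A),w_S)=\delta_{A,S}$ for every $A$ and every primitive $S$.*

*Proof.* The operator $\psi\dot e_j\psi-\dot e_j$ commutes with $\mathcal H$. It also commutes with every $\dot f_{j'}$, because $[\dot e_j,\dot f_{j'}]$ commutes with $\psi$. It kills $|\emptyset_{\mathbf r}\rangle$ for $\mathbf r\in\mathcal R$. By (6.1), it is zero.

By Lemma 6.1, the pairing $(G(A),w_S)$ lies in $\mathcal Z\cap(\delta_{A,S}+q\mathcal A)$. It is the coefficient of $|\emptyset_{\mathbf r(S)}\rangle$ in $\dot b_S^*G(A)$. Since $\dot F_j^*=\dot e_j$, the operator $\dot b_S^*$ commutes with $\psi$. Since $\psi$ preserves charge and size and fixes the vacuum, this coefficient is bar-invariant. It therefore equals $\delta_{A,S}$. ∎

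Let $\dot L_{\mathcal Z}(\mathbf r)^*$ be the graded dual of $\dot L_{\mathcal Z}(\mathbf r)$, with dual canonical basis $\{w_S^*\}$. By the lemma, $w_S^*$ is the functional $(G(S),-)$.

Let $\mathcal F^{(d)}$ be the $\mathcal H$-submodule of $\mathcal F$ generated by the $|A\rangle$ with $|A|\leq d$. Set $\mathcal F^{(-1)}=0$.

**Theorem 6.3.** *Let $n\geq2$, $\ell\geq1$ and $d\geq0$.*

(1) *The vectors $G(A)$ with $|A^\circ|\leq d$ form a $\mathcal Z$-basis of $\mathcal F^{(d)}$. This lattice is stable under both halves of the integral Hall algebra.*

(2) *If $S$ is primitive of size $d$, then modulo $\mathcal F^{(d-1)}$,*
$$b_{\mathfrak m}G(S)\equiv\begin{cases}G(A)&\text{if }A^\circ=S\text{ and }\mathfrak m=\mathfrak m(A^\uparrow),\\0&\text{if there is no such }A.\end{cases}$$

(3) *The assignment $x\eta\otimes w_S^*\mapsto xG(S)$ defines an isomorphism*
$$\bigoplus_{\mathbf r\in\mathcal R}L_{\mathcal Z}(\Lambda_{\mathbf r})\otimes\dot L_{\mathcal Z}(\mathbf r)^*\ \xrightarrow{\ \sim\ }\ \bigoplus_{d\geq0}\mathcal F^{(d)}/\mathcal F^{(d-1)}$$
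*compatible with the action of $\mathcal D(n)$. It sends $b_{\mathfrak m(A^\uparrow)}\eta\otimes w^*_{A^\circ}$ to the class of $G(A)$.*

*Proof.* We use induction on $d$, in the manner of Lusztig's treatment of based modules [Lu, Ch. 27]. We may work with one charge at a time.

Put $\mathbf F^{(d)}=\mathbb Q(v)\mathcal F^{(d)}$. Since $|A|=|A^\uparrow|+|A^\circ|$, Lemma 6.1 gives
$$\mathbf F^{(d)}=\bigoplus_{|S|\leq d}\mathcal D(n)w_S=\bigoplus_{|A^\circ|\leq d}\mathbb Q(v)w_A.\tag{6.2}$$
Assume (1) for $d-1$. Let $\pi:\mathbf F\to\mathbf F/\mathbf F^{(d-1)}$ be the quotient map. Then $\pi\mathcal L$ has two $\mathcal A$-bases, $\{\pi w_A\}$ and $\{\pi G(A)\}$, both indexed by the $A$ with $|A^\circ|\geq d$. They are congruent modulo $q\pi\mathcal L$.

In size $d$, these indices are exactly the primitive configurations. For primitive $S$ of size $d$, we can therefore write
$$\pi G(S)=\pi w_S+q\sum_{S'}a_{S'}\pi w_{S'},\qquad a_{S'}\in\mathcal A,\tag{6.3}$$
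where $S'$ runs over primitive configurations of size $d$ with the same weight as $S$.

Every $b_{\mathfrak m}w_{S'}$ lies in $\mathcal L$ by Lemma 6.1. Hence $\pi b_{\mathfrak m}G(S)\equiv\pi b_{\mathfrak m}w_S$ modulo $q\pi\mathcal L$. The right side is congruent to $\pi G(A)$ or to $0$, according to the two cases in (2).

On the other hand, Corollary 4.3 gives $b_{\mathfrak m}G(S)=\sum_Bc_BG(B)$ with bar-invariant $c_B\in\mathcal Z$. If $|B^\circ|\geq d$, the preceding congruence shows that $c_B\in\mathcal A$, so $c_B$ is an integer. It also shows that $c_B=\delta_{A,B}$ in the first case and $c_B=0$ in the second. The remaining terms lie in $\mathcal F^{(d-1)}$ by induction. This proves (2).

By (2) and induction, $\mathcal F^{(d)}$ contains every $G(A)$ with $|A^\circ|\leq d$. By (6.2), these vectors span $\mathbf F^{(d)}$. They are part of a $\mathcal Z$-basis of $\mathcal F$, so their $\mathcal Z$-span is $\mathbf F^{(d)}\cap\mathcal F$. This intersection therefore equals $\mathcal F^{(d)}$, which proves (1).

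Finally, (6.3) shows that $\pi G(S)$ generates a copy of $L(\Lambda_{\mathbf r(S)})$. So the map in (3) is a well-defined homomorphism. By Theorem 5.2 and parts (1) and (2), it sends a basis to a basis. ∎

**Example 6.4.** The congruence in (2) cannot be replaced by an equality. Take $n=\ell=2$ and $\mathbf s=(0,0)$. In size one,
$$G(\emptyset,(1))=|\emptyset,(1)\rangle+q|(1),\emptyset\rangle,\qquad G((1),\emptyset)=|(1),\emptyset\rangle.$$
The configuration $S=((1),\emptyset)$ is primitive, with $\mathbf r(S)=(1,-1)$ and $w_S=|(1),\emptyset\rangle-q|\emptyset,(1)\rangle$. Its weight is $2\Lambda_1$, so $F_0w_S=0$. However,
$$F_0G(S)=|(1),(1)\rangle=F_0^{(2)}|\emptyset_{\mathbf s}\rangle$$
is a nonzero element of $\mathcal F^{(0)}$.

## 7. Level-rank duality over a commutative ring

In this last section we apply Theorem 6.3 to arbitrary specializations.

Let $k$ be a commutative $\mathcal Z$-algebra. Put $\mathcal F_k=k\otimes\mathcal F$ and $L_k(\Lambda)=k\otimes L_{\mathcal Z}(\Lambda)$. We define two $k$-algebras of operators on $\mathcal F_k$:

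- $\mathcal D_k$ is generated by the $\tilde u_\alpha$ $(\alpha\neq0)$, their adjoints, and the projections onto the weight spaces.
- $\dot U_k$ is generated by the $\dot F_j^{(a)}$ $(a\geq1)$, their adjoints, and the projections onto the spaces of given charge.

These algebras commute. On each weight space, $\tilde u_\alpha^*$ is a unit multiple of $\tilde u_\alpha^+$. Theorem 6.3 shows that $\mathcal F_k$ has a filtration by $\mathcal D_k$-submodules whose quotients are direct sums of the modules $L_k(\Lambda_{\mathbf r})$.

For either algebra $X$, call the first family of generators *lowering*. A vector is *$X$-singular* if the adjoints of all lowering generators kill it. The *$X$-weight* means the weight if $X=\mathcal D_k$, and the charge if $X=\dot U_k$.

We use the grading
$$\deg A=\ell|A|+\sum_{j=1}^\ell\Big(\ell\,\frac{s_j(s_j+1)}2+njs_j\Big).$$
By (3.1), moving a bead one step right raises the degree by $\ell$, and moving it one step up raises the degree by $n$. The degree is bounded below, and each graded piece has finite rank.

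For $\mathbf r\in\mathcal R$ and either choice of $X$, we claim:

$(\ast)$ $\emptyset_{\mathbf r}$ is the unique configuration of least degree with its $X$-weight.

For the charge this is clear. A configuration of least degree with a given weight admits no downward move, so its columns have the form $\{j\leq c_x\}$. The weight determines the differences $c_x-c_{x+1}$, and the total charge then determines the $c_x$. The order ideal $\emptyset_{\mathbf r}$ has columns of this form, which proves $(\ast)$. In particular, the vacua with charges in $\mathcal R$ have distinct $X$-weights.

Let $\{G^*(A)\}$ be the basis of $\mathcal F$ dual to $\{G(A)\}$. Then $G^*(A)\in|A\rangle+q\mathcal L$. By Lemma 6.2, $G^*(S)=w_S$ for primitive $S$.

**Lemma 7.1.**

(1) *The submodule $\sum_{\alpha\neq0}\tilde u_\alpha\mathcal F_k$ is spanned by the $G(A)$ with $A$ not primitive. The $\mathcal D_k$-singular vectors are spanned by the $w_S$ with $S$ primitive.*

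(2) *The submodule $\sum_{j,\,a\geq1}\dot F_j^{(a)}\mathcal F_k$ is spanned by the $G^*(A)$ with $A$ not cylindric. The $\dot U_k$-singular vectors are spanned by the $G(C)$ with $C$ cylindric.*

*Proof.* In each part, the second assertion follows from the first by taking annihilators. It suffices to prove the first over $\mathcal Z$.

(1) In size $d$, the submodule coincides with $\mathcal F^{(d-1)}$. Apply Theorem 6.3(1).

(2) Fix $j$. The matrices of $\dot E_j,\dot F_j$ in the basis $G^*$ are the transposes of those of $\dot f_j,\dot e_j$ in the basis $G$. By Theorem 3.1(c) and Lemma 6.2, their entries are bar-invariant. The divided powers preserve $\mathcal F$, and $G^*$ reduces to the crystal basis of Lemma 3.2.

Group the basis vectors by their pair (charge, degree), taken modulo the change caused by $\dot F_j$. Each group is finite: along such a line the degree varies linearly, while its lower bound in terms of the charge is a positive quadratic function. So $(\mathbf F,G^*)$ is a direct sum of finite-dimensional based modules, in the sense of [Lu, 27.1.2], for the quantum $\mathfrak{sl}_2$ attached to $j$.

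By [Lu, 27.1.7–27.1.8], the sum of the isotypic components of highest weight at least $m$ is spanned by basis vectors. The successive quotients are direct sums of simple modules with their bases of divided powers.

Consider the $\mathfrak{sl}_2$-weight $\mu$. There, $\sum_{a\geq1}\dot F_j^{(a)}\mathcal F$ lies in the components of highest weight greater than $\mu$. Descending induction on $m$ shows that it contains every basis vector of weight $\mu$ in these components. It is therefore spanned by a subset of $G^*$.

The same is then true of the sum over $j$. Over $\mathbb Q(v)$, its annihilator is spanned by the $G(C)$ with $C$ cylindric, by Lemma 3.2 and Theorem 5.2. This identifies the subset. ∎

**Theorem 7.2.** *For every commutative $\mathcal Z$-algebra $k$, each of $\mathcal D_k$ and $\dot U_k$ is dense in the commutant of the other. That is, a $k$-linear endomorphism of $\mathcal F_k$ commuting with one of them agrees, on any finitely generated $k$-submodule, with an element of the other.*

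*Proof.* Let $X$ be one algebra and $Y$ the other. Lemma 7.1 provides dual homogeneous bases $\{g_a\}$ and $\{g_a^*\}$, and a set $J$ of indices, with the following properties:

- The $g_a$ with $a\notin J$ span the sum of the images of the lowering generators of $X$.
- The $g_a^*$ with $a\in J$ span the $X$-singular vectors.
- For $a\in J$, one has $g_a^*=y_a|\emptyset_{\mathbf r_a}\rangle$ with $\mathbf r_a\in\mathcal R$ and $y_a\in Y$ homogeneous.

The last property is the definition of $w_S$ in one case, and Theorem 5.2 in the other.

Suppose that $\varphi$ commutes with $X$ and vanishes in all degrees below $d$. We construct $y\in Y$ such that $\varphi-y$ vanishes in all degrees up to $d$. Since $\varphi-y$ again commutes with $X$, induction on $d$ will prove the theorem.

Let $g_a$ have degree $d$. If $a\notin J$, then $g_a$ is a sum of images of vectors of smaller degree under lowering generators. Hence $\varphi(g_a)=0$.

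If $a\in J$, then $\varphi(g_a)$ is $X$-singular, because the adjoints of the lowering generators decrease the degree. It has the same $X$-weight as $\emptyset_{\mathbf r_a}$. The vacua with charges in $\mathcal R$ have distinct $X$-weights, so $\varphi(g_a)=y'_a|\emptyset_{\mathbf r_a}\rangle$ for some $y_a'\in Y$.

Let $\pi_a\in Y$ be the projection onto the $Y$-weight space of $\emptyset_{\mathbf r_a}$. If $w$ is homogeneous of degree at most $d$, then $\pi_ay_a^*w$ has degree at most $\deg\emptyset_{\mathbf r_a}$. By $(\ast)$,
$$\pi_ay_a^*w=(w,g_a^*)\,|\emptyset_{\mathbf r_a}\rangle.$$
The finite sum
$$y=\sum_{a\in J,\ \deg g_a=d}y'_a\pi_ay_a^*$$
therefore has the required property. ∎

**Corollary 7.3.** *Let $\Lambda$ be dominant of level $\ell\geq1$. The module $L_k(\Lambda)$ is simple for every field $k$ and every value $v\in k^\times$ if and only if $\ell=1$. In that case it is absolutely simple and isomorphic to the specialized Fock space.*

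*Proof.* If $\ell=1$, all configurations are cylindric, so $\mathcal F_k\cong L_k(\Lambda)$ by Theorem 5.2. Here $\dot U_k=k$. By Theorem 7.2, $\mathcal D_k$ is dense in $\operatorname{End}_k\mathcal F_k$, which gives absolute simplicity.

Let $\ell\geq2$ and $\Lambda=\Lambda_{\mathbf r}$. Specialize to $k=\mathbb Z$ and $v=1$, and view $L=L_{\mathbb Z}(\Lambda)$ inside the positive definite lattice $V=\mathbb Z\otimes\mathcal F_{\mathbf r}$. Modulo any prime, the radical of the form on $L$ is a proper submodule.

If all these reductions were simple, the form on each graded piece of $L$ would be unimodular. We would then have $V=L\oplus L^\perp$. Each $|A\rangle$ has norm one, so it would lie in one of the two summands. Lemma 5.1 excludes $L^\perp$, and hence $L=V$.

By Theorem 5.2, every configuration of charge $\mathbf r$ would then be cylindric. This fails when $\lambda^{(1)}$ is a sufficiently long column and the other partitions are empty. ∎

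**Remark 7.4.** For $\ell\geq2$, the proof shows that $L_k(\Lambda)$ is reducible in at least one characteristic. We do not determine the exact set of specializations at which it is reducible.
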